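\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{tabularx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Two-Thirds Guarantee\\ for Equitable Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ clients share a single machine for $m$ days, that each client submits the same job every day, and that all jobs have a common deadline. Heeger, Hermelin, Mertzios, Molter, Niedermeier, and Shabtay proved that if every client can be served on time on $k$ days, then schedules serving every client on time on $2\lfloor k/3\rfloor$ days can be found in $O(n(k+\log n))$ time. We give a short, self-contained proof of this theorem. It uses two greedy algorithms, needs no recursion, and does not classify jobs by size. It also yields the slightly stronger guarantee $\lfloor 2k/3\rfloor$ within the same running time.
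\end{abstract}

\section{Introduction}

Minimizing the number of tardy jobs on a single machine is a classical task that can be solved in polynomial time~\cite{Moore}. If the same clients return day after day, however, then repeating an optimal schedule makes the same clients late every time. Heeger et al.~\cite{HHMMNS} therefore introduced \textsc{Equitable Scheduling}, in which each client must be served on time on at least $k$ out of $m$ days. Later work carried this model over to other measures of service~\cite{HMNPS,KPS} and to interval scheduling~\cite{HHIMS}.

Heeger et al.\ obtain several exact algorithms and hardness results, as well as one approximation theorem. The latter has the longest proof in their paper and is the subject of this note. It concerns the variant in which all days look alike and all jobs have the same deadline. This variant is NP-hard already for $k=1$, where it is \textsc{Bin Packing}. Baghel, Ravsky, and Segal-Halevi~\cite{BRS} study the same packings under the name \emph{$k$-times bin packing}, but they keep $k$ fixed and approximate the number of bins. We are not aware of a proof of the approximation theorem other than the original one.

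\subsection{The Equitable Scheduling Variant}

The job of client $i\in\{1,\ldots,n\}$ has the same integer processing time $p_i\ge 0$ on every day, and all jobs have the integer deadline $d>0$. A schedule for one day is an ordering of the $n$ jobs. A client is \emph{satisfied} on that day if its job is completed by time~$d$. A set of $m$ schedules is \emph{$k$-equitable} if it satisfies each client at least $k$ times. Following~\cite{HHMMNS}, we call the resulting problem ESSD*, where the star indicates identical days.

\begin{center}\fbox{
\begin{minipage}{0.95\textwidth}
\textsc{Equitable Scheduling with Single Deadlines} on identical days (ESSD*):\\[5pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & Processing times $p_1,\ldots,p_n$, a number $m$ of days, a deadline $d$, and an equity parameter $k\le m$.\\
Task: & Compute a $k$-equitable set of $m$ schedules.
\end{tabularx}
\end{minipage}}
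\end{center}

The \emph{load} of a set $S$ of clients is $p(S):=\sum_{i\in S}p_i$, and $S$ \emph{fits} if $p(S)\le d$. The clients satisfied on one day form a set that fits. Conversely, we can \emph{serve} any set that fits by processing its jobs first. Hence, a solution amounts to $m$ fitting sets such that each client lies in at least $k$ of them. As in~\cite{HHMMNS}, our algorithms output only the jobs that are served; the others follow in any order.

\subsection{Our Results}

Heeger et al.~\cite[Theorem~10]{HHMMNS} show that for every YES-instance of ESSD* one can compute, in $O(n(k+\log n))$ time, a $k'$-equitable set of schedules for some $k'$ with $2\lfloor k/3\rfloor\le k'\le\lfloor 2k/3\rfloor$. We prove this with $k'=\lfloor 2k/3\rfloor$ for all instances (Theorem~\ref{thm:main}). For $k\le m/2$ and $k\equiv 2 \pmod 3$, this is one day more than their algorithm guarantees.

The original proof distinguishes $k\le m/2$ from $k>m/2$. The second case separates large from small clients, branches on the number of large clients and on the load of the small ones, and makes a recursive call. We split at $m=2k'$ instead, and each of the two cases then needs only one estimate.
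\begin{itemize}
\item For $m\ge 2k'$, we pack the clients greedily into blocks of $k'$ days. A single inequality, valid for jobs of all sizes, shows that at most one client is left over and that there are enough spare days for it.
\item For $m<2k'$, we choose the \emph{unsatisfied} clients of each day, in round-robin order. This is a covering problem in which we can afford to lose a factor of two. A greedy rule achieves this without even sorting the jobs.
\end{itemize}

Several ingredients come from earlier work. The blocks and the exchange that accommodates the leftover client are taken from~\cite[Lemma~8]{HHMMNS}. A periodic list of clients appears in~\cite[Lemma~9]{HHMMNS}, where it selects the small jobs that are on time. We fill the blocks by Graham's longest-processing-time rule~\cite{Graham}. Inequality~\eqref{eq:volume} is a fractional version of the usual argument for the $3/2$ bound on First-Fit-Decreasing, a bound due to Simchi-Levi~\cite{SL} (see also~\cite{KV}). The covering step is Dual Next-Fit~\cite{AJKL}, applied to sizes truncated as in knapsack-cover inequalities~\cite{CFLP}. Our contribution is the new split and the analysis on both sides of it. The proofs below do not rely on any of the cited results.

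\section{Single Deadline and Identical Days}

In this section, we fix a YES-instance $\mathcal I=(\{p_1,\ldots,p_n\},m,d,k)$ of ESSD* and set
\[
k':=\lfloor 2k/3\rfloor \qquad\text{and}\qquad P:=p_1+\cdots+p_n .
\]
There is nothing to do if $k'=0$, so we assume $k'\ge1$. In particular, $p_i\le d$ for every client~$i$. We use $k\ge\frac32k'$ and the following two observations.
\begin{enumerate}
\item[(O1)] We have $kP\le md$, since a solution processes every job $k$ times before the deadline.
\item[(O2)] If there are $a$ clients no two of which fit together, then $ka\le m$, since a solution satisfies them on disjoint sets of days.
\end{enumerate}
We begin with the case that the days contain at least two blocks of length $k'$.

\begin{lemma}\label{lem:packing}
If $m\ge 2k'$, then a $k'$-equitable set of schedules for $\mathcal I$ can be computed in $O(n(k+\log n))$ time.
\end{lemma}

\begin{proof}
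Let $b:=\lfloor m/k'\rfloor\ge2$. The algorithm has three steps.
\begin{enumerate}
\item Start with $b$ empty \emph{groups}, and consider the clients by non-increasing processing time. Add the current client to a group of minimum load if the enlarged group fits. Otherwise, \emph{reject} the client.
\item Serve each group on its own block of $k'$ days. Call the other $m-bk'$ days \emph{spare}.
\item If a client $z$ was rejected, then pick a group with two members $x$ and $y$ that were considered before $z$. On $\lceil k'/2\rceil$ days of its block, serve $z$ in place of $x$. On $\lceil k'/2\rceil$ spare days, serve $\{x,z\}$.
\end{enumerate}
If nobody is rejected, then we are done after Step~2. Otherwise, we show that exactly one client is rejected and that Step~3 can be carried out.

Consider the moment of the $t$th rejection, for $t\in\{1,2\}$, and let $p$ be the processing time of the client being rejected. Every group has load greater than $d-p\ge0$, and every client considered so far has processing time at least $p$. Let $a$ be the number of groups with exactly one member. No two of these $a$ members fit together, so $ka\le m$ by (O2). Each of the other $b-a$ groups has at least two members, and hence load at least $\max\{d-p,2p\}$.

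Set $c:=(2b+t)/3$, and note that $c\le b$. We claim that $kc\le m$. If $c\le a$, then this follows from $ka\le m$. If $a<c$, then adding up the groups and the rejected clients gives
\begin{equation}\label{eq:volume}
\begin{split}
P&\ \ge\ a(d-p)+(b-a)\max\{d-p,2p\}+tp\\
 &\ \ge\ c(d-p)+(b-c)\cdot 2p+tp\ =\ cd,
\end{split}
\end{equation}
where the second line uses $b-a=(c-a)+(b-c)$. The claim now follows from (O1). Therefore,
\[
(b+1)k'\ >\ m\ \ge\ kc\ \ge\ \tfrac32k'c\ =\ \bigl(b+\tfrac t2\bigr)k'.
\]
This rules out $t=2$, so only one client $z$ is rejected. For $t=1$, it shows that the integer $m-bk'$ is at least $\lceil k'/2\rceil$. Moreover, $a\le m/k<\frac23(b+1)\le b$, so some group has two members $x$ and $y$ when $z$ is rejected. Thus, Step~3 can be carried out.

The sets served in Step~3 fit because $p_z\le p_x$ and $p_x+p_z\le p_x+p_y\le d$. Client $x$ gains as many days as it loses, client $z$ receives $2\lceil k'/2\rceil\ge k'$ days, and all other clients keep their $k'$ days.

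Step~1 takes $O(n\log n)$ time if the groups are kept in a heap. (If $b>n$, then we create only $n$ groups, as an empty one is then always available.) Steps~2 and~3 take $O(nk)$ time.
\end{proof}

In the remaining case, each client has to be satisfied on most days, so it is easier to keep track of the days on which it is not.

\begin{lemma}\label{lem:covering}
If $m<2k'$, then a $k'$-equitable set of schedules for $\mathcal I$ can be computed in $O(nk)$ time.
\end{lemma}

\begin{proof}
If $P\le d$, then we serve all clients on every day. Otherwise, let $\delta:=P-d>0$. Give client $i$ the \emph{weight} $\min\{p_i,\delta\}$, and let $W$ be the total weight of all clients. A set of clients has load at least $\delta$ if and only if it has weight at least $\delta$: either some member has $p_i\ge\delta$, or load and weight coincide. Consequently, $W\ge\delta$, and
\begin{equation}\label{eq:complement}
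\text{a set of clients fits if and only if its complement has weight at least $\delta$.}
\end{equation}
In a $k$-equitable solution, the unsatisfied clients of each day thus have weight at least $\delta$, while each client is unsatisfied at most $m-k$ times. Hence, $(m-k)W\ge m\delta$. From $m<2k'\le 2k-k'$ we get $m-k'\ge2(m-k)$, and so
\begin{equation}\label{eq:list}
(m-k')W\ \ge\ 2m\delta .
\end{equation}
The algorithm has two steps.
\begin{enumerate}
\item Form a list by writing down the sequence $1,\ldots,n$ exactly $m-k'$ times.
\item For each day in turn, delete from the list its shortest prefix of weight at least $\delta$, and serve all clients that do not occur in this prefix.
\end{enumerate}
No entry weighs more than $\delta$, so every deleted prefix has weight less than $2\delta$. By~\eqref{eq:list}, the list therefore lasts for all $m$ days. Any $n$ consecutive entries have weight $W\ge\delta$, so a deleted prefix has at most $n$ entries and contains no client twice. By~\eqref{eq:complement}, the set served on each day fits. Finally, each client occurs $m-k'$ times in the list and is thus served on at least $k'$ days. The running time is $O(nm)$, which is $O(nk)$ since $m<2k'$.
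\end{proof}

Together, Lemmas~\ref{lem:packing} and~\ref{lem:covering} cover all instances and give the theorem.

\begin{theorem}\label{thm:main}
For every YES-instance $(\{p_1,\ldots,p_n\},m,d,k)$ of ESSD*, a $\lfloor 2k/3\rfloor$-equitable set of $m$ schedules can be computed in $O(n(k+\log n))$ time.
\end{theorem}

\section{Conclusion}

The approximation theorem for ESSD* follows from one packing argument and one covering argument. Both use that all days are identical, so they do not answer the question of Heeger et al.~\cite{HHMMNS} about processing times and deadlines that vary from day to day. It would also be interesting to know whether an equally simple algorithm achieves a factor above $2/3$ for large~$k$.

\end{document}
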